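\documentclass[12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue,urlcolor=blue]{hyperref}

\newcommand{\bP}{\mathbb{P}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Flec}{\operatorname{Flec}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Reflexivity, flecnodes and rational points]{Reflexivity, flecnodes and rational points\\ in small characteristic}
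\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14N05, 14J70, 14G15, 14G17}

\begin{abstract}
We prove that a smooth nonreflexive hypersurface of degree $d$ in odd characteristic $p$ satisfies $d\equiv1\pmod p$. This extends Pardini's theorem on plane curves to every dimension. We use it to show that Voloch's bound for the number of points on a smooth surface over a prime field holds over every finite field when $d\not\equiv1,2\pmod p$, and that neither exclusion can be dropped. We also show that a smooth surface in $\bP^3$ contains at most $d(11d-24)$ lines whenever $p\nmid d(d-1)(d-2)$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $X\subseteq\bP^n$ be a smooth hypersurface of degree $d\geq2$. In characteristic zero, the biduality theorem implies that the Gauss map $P\mapsto T_PX$ is birational onto the dual variety. In characteristic $p>0$ this map can be inseparable, and $X$ is then \emph{nonreflexive}. The standard example is the Fermat hypersurface
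\[
    x_0^d+x_1^d+\cdots+x_n^d=0,\qquad d\equiv1\pmod p,
\]
whose Gauss map is given by $p$-th powers.

Which other degrees can occur? A degree count shows that a smooth nonreflexive hypersurface has $d\equiv0$ or $1\pmod p$ \cite[p.~191]{Kle}. For plane curves in odd characteristic, Pardini \cite[Corollary~2.2]{Par} ruled out the first possibility in 1986. Asgarli, Duan and Lai \cite{ADL2} asked whether her congruence persists in higher dimension. They raised the question in their study of Frobenius nonclassical hypersurfaces, a special class of nonreflexive ones, and proved the congruence for those with separated variables. Our first theorem answers the question for all nonreflexive hypersurfaces.

\begin{theorem}\label{thm:reflexive}
Let $n,d\geq2$. A smooth nonreflexive hypersurface of degree $d$ in $\bP^n$ exists in characteristic $p$ if and only if either $d\equiv1\pmod p$, or $p=2$ and $n$ is even.
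\end{theorem}

The second alternative is the parity obstruction found by Katz \cite{Katz}.

For surfaces, the residue of $d$ modulo $p$ also controls the number of rational points. Adapting the method of St\"ohr and Voloch \cite{SV}, Voloch \cite[Theorem~2]{Vol} proved the bound below when $q=p$ is prime and $2<d<p$. Aubry and Voloch \cite{AV} have recently refined it, again over prime fields. We extend it to arbitrary finite fields.

\begin{theorem}\label{thm:points}
Let $S\subseteq\bP^3$ be a smooth surface of degree $d$ over a finite field $\bF_q$ of characteristic $p$. If $d\not\equiv1,2\pmod p$, then
\begin{equation}\label{eq:bound}
    \#S(\bF_q)\leq\frac{d(d+q-1)(d+2q-2)}{6}+d(11d-24)(q+1).
\end{equation}
\end{theorem}

When $d/\sqrt q\to\infty$ and $d/q\to0$, the right side is asymptotic to $dq^2/3$. This is one third of the Homma--Kim bound $(d-1)q^2+dq+1$ \cite{HK}, and the Weil--Deligne bound is weaker than both. If $q$ is not prime, then $d>p$ in this range, so it is essential to allow small characteristics.

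The number $d(11d-24)$ is the degree of Salmon's flecnodal curve, which contains every line on $S$. This gives Clebsch's bound for the number of lines on a complex surface. Voloch's work extends that bound to $p>d$, and Bauer and Rams \cite{BR} improved it to $11d^2-30d+18$ under the same hypothesis. With no hypothesis on $p$, the sharp bound is the quartic $d^2(d^2-3d+3)$ of Page, Ryan and Smith \cite{PRS}.

\begin{theorem}\label{thm:lines}
Let $S\subseteq\bP^3$ be a smooth surface of degree $d$. If $p\nmid d(d-1)(d-2)$, then $S$ contains at most $d(11d-24)$ lines.
\end{theorem}

The product $d(d-1)(d-2)$ may already occur in the discussion of flecnodes in \cite{Vol}, and we claim no priority for the shape of this condition. The later papers \cite{BR,PRS,AV} state a quadratic bound for general $d$ only when $p=0$ or $p>d$. We have not been able to decide whether the hypothesis $p\nmid d$ can be removed from Theorem~\ref{thm:lines}.

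Theorem~\ref{thm:reflexive} is proved in Section~\ref{sec:reflexive}, by showing that a vanishing Hessian would kill the socle of an Artinian complete intersection. Section~\ref{sec:flecnodes} studies lines with contact of order four and contains the proof of Theorem~\ref{thm:lines}. In Section~\ref{sec:points} we prove Theorem~\ref{thm:points}, first when the flecnodes form a curve and then in general.

The next example shows that both residues must be excluded in Theorem~\ref{thm:points}.

\begin{example}
Let $r$ be a power of an odd prime $p$, let $q=r^2$, and let $j\in\{1,2\}$. The Fermat surface $S$ of degree $d=j(r+1)$ is smooth, and $d\equiv j\pmod p$. The norm $x\mapsto x^{r+1}$ maps $\bF_q^\times$ onto $\bF_r^\times$ with fibers of size $r+1$. The equation $\sum_{i=0}^3u_i^j=0$ has $r^3+O(r^2)$ solutions over $\bF_r$, of which $O(r^2)$ have a zero coordinate. Hence $\#S(\bF_q)=r^5+O(r^4)$. The right side of \eqref{eq:bound} is only $\frac j3r^5+O(r^4)$.
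\end{example}

\subsection*{Conventions}
Geometric statements refer to an algebraically closed field $k$ of characteristic $p>0$. We write $F_i$ and $F_{ij}$ for the partial derivatives of a form $F$, and $\nabla F$ and $H=(F_{ij})$ for its gradient and Hessian matrix.

\section{Reflexivity of smooth hypersurfaces}\label{sec:reflexive}

Throughout this section, $X=\{F=0\}\subseteq\bP^n$ is a smooth hypersurface of degree $d$, with $n,d\geq2$. We will deduce Theorem~\ref{thm:reflexive} from the following statement.

\begin{theorem}\label{thm:hessian}
Assume that $p\nmid d-1$. If $p=2$, assume also that $n$ is odd. Then $F$ does not divide $\det H$.
\end{theorem}

\subsection{Ingredients of the proof}

We need two facts about regular sequences. The first is quasi-regularity \cite[Theorem~16.2]{Mat}: if $g_1,\dots,g_n$ is a regular sequence in a ring $R$, and $\Psi$ is a homogeneous polynomial over $R$ with $\Psi(g_1,\dots,g_n)=0$, then every coefficient of $\Psi$ lies in $(g_1,\dots,g_n)$.

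The second is Wiebe's lemma \cite[Corollary~2.3.10]{BH}. Let $g_0,\dots,g_n$ be a regular sequence of forms of positive degree in $k[x_0,\dots,x_n]$, and write $g_i=\sum_jc_{ij}x_j$. Then $\det(c_{ij})$ generates the socle of the quotient by $(g_0,\dots,g_n)$. In particular,
\begin{equation}\label{eq:wiebe}
    \det(c_{ij})\notin(g_0,\dots,g_n).
\end{equation}
Both facts hold in every characteristic.

The tangent hyperplanes of $X$ form a family of dimension at most $n-1$, so we may choose coordinates in which $\{x_0=0\}$ is not one of them. Then $F,F_1,\dots,F_n$ have no common zero in $\bP^n$, and hence form a regular sequence. Put
\[
    I=(F,F_1,\dots,F_n),\qquad g=(F_1,\dots,F_n)^T,\qquad M=(F_{ij})_{1\leq i,j\leq n},
\]
and let $A=(A_{ij})$ be the adjugate of $M$. It is a symmetric matrix.

\subsection{Cofactors of the Hessian matrix}

Theorem~\ref{thm:hessian} is the combination of the next two lemmas.

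\begin{lemma}\label{lem:in}
Under the hypotheses of Theorem~\ref{thm:hessian}, if $F$ divides $\det H$, then every $A_{ij}$ lies in $I$.
\end{lemma}

\begin{proof}
Let $x=(x_0,\dots,x_n)^T$. Euler's formula gives
\begin{equation}\label{eq:euler}
    x^T\nabla F=d\cdot F,\qquad Hx=(d-1)\nabla F.
\end{equation}
Let $U$ be the matrix obtained from the identity by replacing its first column with $x$. Then
\[
    U^THU=\begin{pmatrix}d(d-1)F&(d-1)g^T\\(d-1)g&M\end{pmatrix},
\]
and taking determinants yields
\[
    x_0^2\det H=d(d-1)F\det M-(d-1)^2\,g^TAg.
\]
Thus $g^TAg=0$ in the domain $R=k[x_0,\dots,x_n]/(F)$, in which $F_1,\dots,F_n$ is a regular sequence. By quasi-regularity, $I$ contains all $A_{ii}$ and all $2A_{ij}$. This proves the lemma for odd $p$.

If $p=2$, then $F_{ii}=0$, so $M$ is alternating of odd size. Therefore $A=ww^T$, where $w$ is the vector of signed submaximal Pfaffians of $M$. Now $(w^Tg)^2=0$ in $R$, so $w^Tg=0$. By quasi-regularity the entries of $w$ lie in $I$, and so do those of $A$.
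\end{proof}

\begin{lemma}\label{lem:out}
If $p\nmid d-1$, then some $A_{ij}$ does not lie in $I$.
\end{lemma}

\begin{proof}
Choose any forms $B_0,\dots,B_n$ with $F=\sum_jB_jx_j$. The ideal $I$ is generated by the regular sequence consisting of $F$ and the forms
\[
    (d-1)F_i=\sum_{j=0}^nF_{ij}x_j,\qquad 1\leq i\leq n.
\]
The determinant in \eqref{eq:wiebe} for this sequence is
\[
    B_0\det M-\sum_{i,j=1}^nB_iA_{ij}F_{j0}.
\]
Since $\det M=\sum_{j=1}^nF_{1j}A_{j1}$, it belongs to the ideal generated by the $A_{ij}$. By \eqref{eq:wiebe}, that ideal is not contained in $I$.
\end{proof}

\subsection{Consequences for the Gauss map}

The Gauss map $\gamma\colon X\to(\bP^n)^*$ is finite, because $\gamma^*\cO(1)=\cO_X(d-1)$ is ample. By the Monge--Segre--Wallace criterion \cite{Kle}, $X$ is reflexive exactly when $\gamma$ is separable onto its image, that is, when its differential is injective at a general point.

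Let the vector $x$ represent a point of $X$, and let $E_x\subseteq k^{n+1}$ be the kernel of $\nabla F(x)$. By \eqref{eq:euler}, we have $x\in E_x$, and $H(x)$ induces a symmetric bilinear form $\mathrm{II}_x$ on $E_x/kx$. The differential of $\gamma$ sends $v\in E_x/kx$ to $H(x)v$ modulo $\nabla F(x)$, so its kernel is the radical of $\mathrm{II}_x$. Hence $X$ is reflexive if and only if $\mathrm{II}_x$ is nondegenerate for general $x$.

\begin{proof}[Proof of Theorem~\ref{thm:reflexive}]
Extend $x$ to a basis of $E_x$, and add a vector on which $\nabla F(x)$ takes the value $1$. In this basis the first row of the bilinear form $H(x)$ is $(0,\dots,0,d-1)$, so its determinant is $-(d-1)^2\det\mathrm{II}_x$. Theorem~\ref{thm:hessian} therefore shows that $X$ is reflexive outside the two listed cases.

Conversely, if $p\mid d-1$, then the Fermat hypersurface is smooth and has $H=0$. If $p=2$ and $n$ is even, then $\mathrm{II}_x$ is an alternating form on a space of odd dimension, so every smooth $X$ is nonreflexive.
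\end{proof}

A hypersurface over $\bF_q$ is \emph{Frobenius nonclassical} if $F$ divides $\sum_ix_i^qF_i$.

\begin{corollary}
Under the hypotheses of Theorem~\ref{thm:hessian}, the Gauss map is birational onto a hypersurface of degree $d(d-1)^{n-1}$. If $X$ is defined over $\bF_q$, then it is not Frobenius nonclassical.
\end{corollary}

\begin{proof}
Since $\gamma$ is finite, the dual variety $X^*$ is a hypersurface. By reflexivity, $X$ and $X^*$ have the same conormal variety, which projects birationally onto each of them. Thus $\gamma$ is birational and $\deg X^*=d(d-1)^{n-1}$. For the last assertion, \cite[Lemma~4.6]{ADL1} states that $\det H$ vanishes on every geometrically integral Frobenius nonclassical hypersurface.
\end{proof}

\section{Flecnodes on smooth surfaces}\label{sec:flecnodes}

From now on, $S=\{F=0\}\subseteq\bP^3$ is a smooth surface of degree $d$ with
\[
    p\nmid(d-1)(d-2).
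\]
In particular, $p$ is odd and $d\geq3$.

\begin{definition}
A line is \emph{asymptotic} at $P\in S$ if it meets $S$ at $P$ with multiplicity at least $3$, and \emph{flecnodal} at $P$ if the multiplicity is at least $4$. Lines contained in $S$ have infinite multiplicity. A point admitting a flecnodal line is a \emph{flecnode}.
\end{definition}

\begin{theorem}\label{thm:flecnodes}
At a general point of $S$ there are exactly two asymptotic lines. Moreover:
\begin{enumerate}
    \item\label{flec:one} at most one of them is flecnodal;
    \item\label{flec:none} if $p\nmid d$, then neither of them is flecnodal.
\end{enumerate}
\end{theorem}

\subsection{Ingredients of the proof}\label{subsec:setup}

Define vector bundles $\cE$ and $\cW$ on $S$ by
\begin{equation}\label{eq:E}
    0\longrightarrow\cE\longrightarrow\cO_S^{4}\xrightarrow{\ \nabla F\ }\cO_S(d-1)\longrightarrow0,
    \qquad \cW=\cE/\cO_S(-1).
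\end{equation}
Their fibers are $E_x$ and $E_x/kx$, and $\det\cW=\cO_S(2-d)$. Expand
\[
    F(x+tv)=F(x)+t\,\nabla F(x)\cdot v+t^2a(v)+t^3b(v)+\cdots.
\]
Here $a(v)=\frac12v^TH(x)v$, and the coefficients of $a$ and $b$ have degrees $d-2$ and $d-3$ in $x$. When $F(x)=0$ and $v\in E_x$, the homogeneity of $F$ gives
\begin{equation}\label{eq:shift}
    a(v+cx)=a(v),\qquad b(v+cx)=b(v)+(d-2)\,c\,a(v).
\end{equation}
The tangent line spanned by $x$ and $v$ is asymptotic if $a(v)=0$, and flecnodal if $a(v)=b(v)=0$. By Theorem~\ref{thm:reflexive}, the binary form $a$ on $\cW$ is nondegenerate at a general point. This proves the first sentence of Theorem~\ref{thm:flecnodes}.

A local splitting of $\cE\to\cW$ makes $b$ a binary cubic on $\cW$. By \eqref{eq:shift}, another splitting changes $b$ by a multiple of $a$, so the resultant of $a$ and $b$ is globally defined. It has degree $3$ in $a$, degree $2$ in $b$, and weight $6$. As $3(d-2)+2(d-3)+6(d-2)=11d-24$, we recover Salmon's section
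\[
    \Flec\in H^0\bigl(S,\cO_S(11d-24)\bigr),
\]
which vanishes exactly at the flecnodes.

We also use the threefold $\pi\colon\bT\to S$ of pairs $(P,L)$ with $P\in L\subseteq T_PS$. It is the bundle of lines in $\cW$. Let $\rho\colon\bT\to\operatorname{Gr}(2,4)$ send $(P,L)$ to $L$, and let $\cU$ and $\cQ$ be the pullbacks of the tautological subbundle and quotient bundle. Put
\[
    h=c_1(\pi^*\cO_S(1)),\qquad \zeta=-c_1\bigl(\cU/\pi^*\cO_S(-1)\bigr).
\]
Then $c_1(\cQ)=h+\zeta$, and $\nabla F$ maps $\cQ$ onto $\pi^*\cO_S(d-1)$. The Chern roots of $\cQ$ are therefore $(d-1)h$ and $\zeta-(d-2)h$, and
\begin{equation}\label{eq:chern}
    c_2(\cU)=h\zeta,\qquad c_2(\cQ)=(d-1)\bigl(h\zeta-(d-2)h^2\bigr).
\end{equation}

\subsection{Excluding two flecnodal lines}

\begin{lemma}\label{lem:planar}
There are only finitely many points of $S$ at which $a$ vanishes identically on $E_x$.
\end{lemma}

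\begin{proof}
Suppose this happens along an integral curve $C$. On $C$, the quadratic form $a$ in four variables vanishes on the kernel of the nowhere zero linear form $\nabla F$. Hence $a=\nabla F\cdot\ell$ for a unique linear form $\ell$, whose coefficients are global sections of $\cO_C(-1)$. These are zero, so $H=0$ on $C$. Then $\nabla F=0$ on $C$ by \eqref{eq:euler}, contradicting smoothness.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flecnodes}\,\eqref{flec:one}]
Suppose that both asymptotic lines are flecnodal at the generic point. On the geometric generic fiber of $\cE$, the form $a$ is a product of two independent linear forms, and $b$ vanishes on the kernel of each. Thus $b=a\ell$ for a rational section $\ell$ of $\cE^\vee(-1)$. By Lemma~\ref{lem:planar}, $a$ is a primitive polynomial over the local ring of every curve on $S$. Gauss's lemma shows that $\ell$ is regular in codimension one, hence everywhere. By \eqref{eq:shift}, we have $\ell(x)=d-2\neq0$.

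However, the dual of \eqref{eq:E} gives
\[
    0\longrightarrow\cO_S(-d)\longrightarrow\cO_S(-1)^4\longrightarrow\cE^\vee(-1)\longrightarrow0.
\]
On a surface in $\bP^3$ we have $H^0(\cO_S(-1))=H^1(\cO_S(-d))=0$. So $\cE^\vee(-1)$ has no nonzero section, a contradiction.
\end{proof}

\subsection{Excluding one flecnodal line}

The computation in the next lemma is the classical one behind the Monge--Salmon--Cayley theorem; see \cite{Kol,Vol}. In characteristic zero it shows that the surface is ruled. Here we extract a divisibility from it.

\begin{lemma}\label{lem:monge}
Assume that $p\geq5$ and $\Flec=0$. Then there is an integral surface $\Sigma\subseteq\bT$, of degree $1$ or $2$ over $S$, such that the cycle $\rho_*[\Sigma]$ is divisible by $p$.
\end{lemma}

\begin{proof}
Let $f=F(1,\cdot)$ be the affine equation of $S$, let $K=k(S)$, and let $y\in K^3$ be the generic point. Regard the derivatives $f',f'',f'''$ at $y$ as symmetric multilinear forms. By hypothesis there is a vector $v\neq0$ with
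\[
    f'(v)=f''(v,v)=f'''(v,v,v)=0.
\]
Scale $v$ so that one coordinate equals $1$. Since $f''$ is nondegenerate on the plane $\ker f'$, the field $K'=K(v)$ is separable of degree at most $2$ over $K$. Let $\Sigma\subseteq\bT$ be the closure of the point given by $y$ and $v$. Its function field is $K'$.

As $f'(v)=0$ and $K'/K$ is separable, there is a $k$-derivation $\partial$ of $K'$ with $\partial y=v$. Applying $\partial$ to the equations $f'(v)=0$ and $f''(v,v)=0$ gives
\[
    f'(\partial v)=0,\qquad f''(v,\partial v)=0.
\]
An isotropic line in a nondegenerate plane is its own orthogonal complement, so $\partial v=\lambda v$ for some $\lambda\in K'$. It follows that $\partial$ multiplies the Pl\"ucker vector $(1,y)\wedge(0,v)$ by $\lambda$. The nonzero derivation $\partial$ therefore kills the function field of $\rho(\Sigma)$. Either $\dim\rho(\Sigma)<2$ and $\rho_*[\Sigma]=0$, or $\Sigma\to\rho(\Sigma)$ is generically finite and inseparable, with degree divisible by $p$.
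\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flecnodes}\,\eqref{flec:none}]
The hypothesis $p\nmid d(d-1)(d-2)$ forces $p\geq5$. Suppose that $\Flec=0$. Let $\Sigma$ be as in Lemma~\ref{lem:monge}, of degree $m\in\{1,2\}$ over $S$. By the projection formula, $p$ divides both $c_2(\cU)\cdot\Sigma$ and $c_2(\cQ)\cdot\Sigma$. But \eqref{eq:chern} gives
\[
    (d-1)\,c_2(\cU)\cdot\Sigma-c_2(\cQ)\cdot\Sigma=(d-1)(d-2)\,h^2\cdot\Sigma=m\,d(d-1)(d-2),
\]
which is prime to $p$. Hence $\Flec\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lines}]
The divisor of $\Flec$ is a curve of degree $d(11d-24)$, and every line on $S$ is one of its components.
\end{proof}

\section{Rational points on smooth surfaces}\label{sec:points}

We now prove Theorem~\ref{thm:points}. We keep the notation of Section~\ref{sec:flecnodes}, with $S$ defined over $\bF_q$ and $k=\overline{\bF}_q$. If $q\leq d$, then $d(11d-24)\geq3d^2>q^2+1$, and the right side of \eqref{eq:bound} exceeds $\#\bP^3(\bF_q)$. So we may assume that $q>d\geq3$.

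\subsection{Ingredients of the proof}

Let $\Phi$ be the $q$-power Frobenius morphism of $\bP^3$. Following \cite{Vol}, we count the points $P$ for which $\Phi(P)$ lies on an asymptotic line at $P$. Rational points satisfy this condition with high multiplicity, because near such a point $\Phi$ is constant modulo $\fm^q$, where $\fm$ is the maximal ideal.

We use two standard inequalities. Let $Y$ be an integral projective variety of dimension $r$, and let $\varphi$ be a section of a globally generated bundle $\cG$ of rank $r$. Then
\begin{equation}\label{eq:positivity}
    \sum_P\operatorname{length}_P\{\varphi=0\}\leq\deg c_r(\cG),
\end{equation}
where $P$ runs over the isolated zeros of $\varphi$ that are smooth points of $Y$ \cite[Theorem~12.2 and Proposition~14.1]{Ful}. In particular, $\deg c_r(\cG)\geq0$. Second, a projective curve $C$ over $\bF_q$, possibly reducible, satisfies \cite{LR}
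\begin{equation}\label{eq:curve}
    \#C(\bF_q)\leq(q+1)\deg C.
\end{equation}

\subsection{Estimate when the flecnodes form a curve}

Assume that $\Flec\neq0$. Here Voloch's count works over any finite field, and we include it for completeness. Consider the auxiliary forms
\[
    G_1=\sum_ix_i^qF_i,\qquad G_2=\sum_{i,j}x_i^qx_j^qF_{ij},
\]
of degrees $d+q-1$ and $d+2q-2$. Their construction commutes with linear changes of coordinates over $\bF_q$.

\begin{lemma}\label{lem:six}
If $P\in S(\bF_q)$ is not a flecnode, then $P$ is an isolated point of length $6$ of the scheme $\{F=G_1=G_2=0\}$.
\end{lemma}

\begin{proof}
Take $P=[1:0:0:0]$, set $x_0=1$, and write $F=\sum_{j\geq1}f_j$ with $f_j$ homogeneous of degree $j$ in $x_1,x_2,x_3$. Modulo $\fm^q$,
\[
    G_1\equiv\sum_j(d-j)f_j,\qquad G_2\equiv\sum_j(d-j)(d-j-1)f_j.
\]
An invertible linear substitution with constant coefficients turns $F,G_1,G_2$ into functions congruent to
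\[
    \sum_jf_j,\qquad\sum_j(j-1)f_j,\qquad\sum_j(j-1)(j-2)f_j.
\]
Since $P$ is not a flecnode, $f_1,f_2,f_3$ have no common nontrivial zero. As $q>3$, the initial forms of the three functions are $f_1$, $f_2$ and $2f_3$. They form a regular sequence, so the length is $1\cdot2\cdot3$.
\end{proof}

By \eqref{eq:positivity} on $\bP^3$, at most $d(d+q-1)(d+2q-2)/6$ rational points of $S$ are not flecnodes. By \eqref{eq:curve}, at most $d(11d-24)(q+1)$ are flecnodes. This proves \eqref{eq:bound} in the present case.

\subsection{Estimate when every point is a flecnode}

Now assume that $\Flec=0$, a possibility that Theorem~\ref{thm:flecnodes} leaves open when $p\mid d$. By part~\eqref{flec:one} of that theorem, exactly one of the two asymptotic lines at the generic point is flecnodal. The two lines cannot be Galois conjugate, so each is defined over $\bF_q(S)$. They give two surfaces $\Sigma,\Sigma'\subseteq\bT$, each birational to $S$. Let $\Sigma$ correspond to the line that is \emph{not} flecnodal. We will count on $\Sigma$ alone.

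\begin{lemma}\label{lem:delta}
The number $\delta=h\zeta\cdot\Sigma$ is at most $2d(d-2)$.
\end{lemma}

\begin{proof}
The form $a$ cuts out a divisor of class $(d-2)h+2\zeta$ on $\bT$. By Lemma~\ref{lem:planar} every component of this divisor dominates $S$, so it equals $\Sigma+\Sigma'$. Since $\det\cW=\cO_S(2-d)$, the projective bundle relation gives $h^2\zeta=d$ and $h\zeta^2=d(d-2)$. Hence
\[
    h\zeta\cdot\Sigma+h\zeta\cdot\Sigma'=3d(d-2).
\]
The bundle $\cQ$ is globally generated, so $c_2(\cQ)\cdot\Sigma'\geq0$. By \eqref{eq:chern}, this says that $h\zeta\cdot\Sigma'\geq d(d-2)$.
\end{proof}

The surface $\Sigma$ determines a saturated invertible subsheaf $\cL\subseteq\cW$. It is a subbundle outside a finite set $Z$, and $\Sigma\to S$ is an isomorphism over $S\setminus Z$. Since $a$ vanishes on $\cL$, formula \eqref{eq:shift} shows that $b$ restricts to a well-defined section of $\cL^{-3}(d-3)$. This section is nonzero by the choice of $\Sigma$, and it vanishes on $Z$. Its divisor $C$ is defined over $\bF_q$. Restricting to a plane section that avoids $Z$, we find
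\begin{equation}\label{eq:degC}
    \deg C=3\delta+d(d-3)\leq d(7d-15).
\end{equation}

The vector $(x_0^q,\dots,x_3^q)$ defines a section $\varphi$ of the globally generated bundle $\cG=(\cQ\otimes\pi^*\cO_S(q))|_\Sigma$. It vanishes at $(P,L)$ exactly when $\Phi(P)\in L$.

\begin{lemma}\label{lem:three}
If $P\in S(\bF_q)$ does not lie on $C$, then the point of $\Sigma$ above $P$ is an isolated zero of $\varphi$ of length $3$.
\end{lemma}

\begin{proof}
Identify $\Sigma$ with $S$ near $P$. Choose affine coordinates $(s,t,z)$ over $k$, centered at $P$, in which $T_PS=\{z=0\}$ and the line selected by $\Sigma$ is the $s$-axis. Formally, $S$ is a graph
\[
    z=\psi(s,t)=\alpha st+\beta t^2+cs^3+\cdots,
\]
where the omitted monomials have degree at least $3$ and differ from $s^3$. We have $c\neq0$ because $P\notin C$.

At a nearby point, the selected line has direction $(1,u,\psi_s+u\psi_t)$ for some $u\in\fm$. It is asymptotic, so $\psi_{ss}+2u\psi_{st}+u^2\psi_{tt}=0$. Differentiating with respect to $s$ at the origin gives
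\begin{equation}\label{eq:slope}
    \alpha\,u_s(0)=-3c.
\end{equation}
Modulo $\fm^q$, the vanishing of $\varphi$ says that this line passes through the origin. Thus, in a suitable frame, the components of $\varphi$ are congruent modulo $\fm^q$ to
\[
    t-su\qquad\text{and}\qquad\psi-s(\psi_s+u\psi_t).
\]
The first component defines a smooth curve with parameter $s$, on which $t=u_s(0)s^2+O(s^3)$. Since $q>3$, the restriction of the second component to this curve is
\[
    \psi-s\psi_s-t\psi_t+O(s^4)=-\bigl(\alpha\,u_s(0)+2c\bigr)s^3+O(s^4).
\]
By \eqref{eq:slope} this equals $cs^3+O(s^4)$, which has order exactly $3$.
\end{proof}

The Chern roots of $\cQ$ from Section~\ref{subsec:setup}, together with Lemma~\ref{lem:delta}, give
\[
    \deg c_2(\cG)=(q+d-1)\bigl(\delta+d(q-d+2)\bigr)\leq d(q+d-1)(q+d-2).
\]
We bound the rational points outside $C$ by Lemma~\ref{lem:three} and \eqref{eq:positivity}, and those on $C$ by \eqref{eq:curve} and \eqref{eq:degC}. The result is
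\[
    \#S(\bF_q)\leq\frac{d(q+d-1)(q+d-2)}{3}+d(7d-15)(q+1).
\]
The right side of \eqref{eq:bound} exceeds this quantity by
\[
    d\left[(4d-9)(q+1)-\frac{(d-2)(q+d-1)}{6}\right],
\]
which is positive for $3\leq d<q$. This completes the proof of Theorem~\ref{thm:points}.\qed

\begin{thebibliography}{99}

\bibitem{ADL1}
S.~Asgarli, L.~Duan and K.-W.~Lai, \emph{Transverse lines to surfaces over finite fields}, arXiv:1903.08845.

\bibitem{ADL2}
S.~Asgarli, L.~Duan and K.-W.~Lai, \emph{Frobenius nonclassical hypersurfaces}, arXiv:2207.11981.

\bibitem{AV}
Y.~Aubry and J.~F.~Voloch, \emph{Rational points on smooth surfaces in $\bP^3$ over finite fields}, Bull. Aust. Math. Soc. (2026), arXiv:2605.09166.

\bibitem{BR}
T.~Bauer and S.~Rams, \emph{Counting lines on projective surfaces}, arXiv:1902.05133.

\bibitem{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge University Press, 1998.

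\bibitem{Ful}
W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{HK}
M.~Homma and S.~J.~Kim, \emph{An elementary bound for the number of points of a hypersurface over a finite field}, Finite Fields Appl. \textbf{20} (2013), 76--83.

\bibitem{Katz}
N.~M.~Katz, \emph{Pinceaux de Lefschetz: th\'eor\`eme d'existence}, SGA~7~II, Expos\'e~XVII, Lecture Notes in Math. 340, Springer, 1973.

\bibitem{Kle}
S.~L.~Kleiman, \emph{Tangency and duality}, Proceedings of the 1984 Vancouver conference in algebraic geometry, CMS Conf. Proc. 6, Amer. Math. Soc., 1986, 163--225.

\bibitem{Kol}
J.~Koll\'ar, \emph{Szemer\'edi--Trotter-type theorems in dimension 3}, Adv. Math. \textbf{271} (2015), 30--61.

\bibitem{LR}
G.~Lachaud and R.~Rolland, \emph{On the number of points of algebraic sets over finite fields}, J. Pure Appl. Algebra \textbf{219} (2015), 5117--5136.

\bibitem{Mat}
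H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{PRS}
J.~Page, T.~Ryan and K.~E.~Smith, \emph{Smooth surfaces with maximal lines}, arXiv:2406.15868.

\bibitem{Par}
R.~Pardini, \emph{Some remarks on plane curves over fields of finite characteristic}, Compositio Math. \textbf{60} (1986), 3--17.

\bibitem{SV}
K.-O.~St\"ohr and J.~F.~Voloch, \emph{Weierstrass points and curves over finite fields}, Proc. London Math. Soc. (3) \textbf{52} (1986), 1--19.

\bibitem{Vol}
J.~F.~Voloch, \emph{Surfaces in $\bP^3$ over finite fields}, Topics in algebraic and noncommutative geometry, Contemp. Math. 324, Amer. Math. Soc., 2003, 219--226.

\end{thebibliography}

\end{document}
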